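\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sys}{sys}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\begin{abstract}
We give a short proof of Longa's sharp systolic inequalities for compact $3$-manifolds with boundary, equality cases included. The first of them, $\sys_2(M,\partial M)\inf_M R_M\leq 4\pi$, is false as originally stated, and we give an explicit counterexample. We prove it whenever $\partial M$ is not a union of spheres, which is exactly when it holds for all admissible metrics. In the remaining case the sharp constant is $8\pi$.
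\end{abstract}

\title[Systolic Inequalities for $3$-Manifolds with Boundary]{A Short Proof and a Correction of the Sharp Systolic Inequalities for $3$-Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The systolic inequalities of Loewner, Pu and Gromov \cite{gromov} control the shortest noncontractible loop of a manifold by its volume. For surfaces in a $3$-manifold, a lower bound on the scalar curvature $R_M$ can take the place of the volume. Write $\sys_k(M)$ for the infimum of the volumes of the closed embedded $k$-dimensional submanifolds that are nonzero in $H_k(M;\mathbb{Z})$. The model result goes back to Bray, Brendle and Neves \cite{bbn}, and Stern \cite{stern} proved it in the following form by means of harmonic maps to the circle.

\begin{thm}
If $M^3$ is closed, connected and oriented, with $R_M>0$ and $H_2(M;\mathbb{Z})\neq0$, then $\sys_2(M)\inf_MR_M\leq8\pi$. Equality forces $M$ to be covered by a round cylinder.
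\end{thm}

In the rest of this note, $(M^3,g)$ is compact, connected and oriented, and $\partial M\neq\emptyset$. We denote by $H^{\partial M}$ the mean curvature of the boundary, which is $2$ for the Euclidean unit ball. The \textit{relative systole} $\sys_2(M,\partial M)$ is the infimum of the areas of the compact embedded surfaces $\Sigma$, with $\partial\Sigma\subset\partial M$, that are nonzero in $H_2(M,\partial M;\mathbb{Z})$. It makes no difference whether $\partial\Sigma$ may be empty, since a closed surface can be joined to $\partial M$ by a tube of arbitrarily small area.

Longa \cite[Theorem 1.3]{longa} states that the constant $8\pi$ improves to $4\pi$ for this systole, provided that $H_2(M,\partial M;\mathbb{Z})\neq0$, $R_M>0$ and $H^{\partial M}\geq0$. We cannot prove the statement in that generality, because it is false. Its proof uses $\chi(S)\leq1$ for every component $S$ of a regular level set of a harmonic map, but $S$ may be a sphere that misses $\partial M$. Under the same hypotheses, the following is true.

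\begin{thm}\label{main}
Suppose that $H_2(M,\partial M;\mathbb{Z})\neq0$, $R_M>0$ and $H^{\partial M}\geq0$.
\begin{itemize}
\item[(a)] If some component of $\partial M$ is not a sphere, then
\[
\sys_2(M,\partial M)\inf_MR_M\leq4\pi .
\]
In case of equality, the universal cover of $M$ is the Riemannian product of a round hemisphere and a line.
\item[(b)] If all components of $\partial M$ are spheres, then $\sys_2(M,\partial M)\inf_MR_M<8\pi$.
\end{itemize}
\end{thm}

\begin{prop}\label{example}
The complement $M$ of an open ball in $\mathbb{S}^2\times\mathbb{S}^1$ carries metrics with $R_M>0$ and $H^{\partial M}>0$ for which $\sys_2(M,\partial M)\inf_MR_M$ is arbitrarily close to $8\pi$.
\end{prop}

The same happens on every manifold in case (b); see Remark \ref{all}. Part (a) therefore gives Longa's statement on every manifold on which it is valid. We deduce it from a stronger inequality.

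\begin{thm}\label{general}
Suppose that $R_M\geq0$, $H^{\partial M}\geq0$, and some component of $\partial M$ is not a sphere. Then
\[
\frac12\sys_2(M,\partial M)\inf_MR_M+\sys_1(\partial M)\inf_{\partial M}H^{\partial M}\leq2\pi .
\]
In case of equality, the universal cover of $M$ is isometric to $B\times\mathbb{R}$. Here $B$ is a geodesic ball in the sphere or plane of curvature $\frac12\inf_MR_M$, and $\partial B$ has geodesic curvature $\inf_{\partial M}H^{\partial M}$. In the spherical case, $\Area(B)=\sys_2(M,\partial M)$.
\end{thm}

Equality is attained by the product of such a ball with a long circle. Theorem \ref{general} contains Longa's other two inequalities \cite[Theorem 1.5 and Corollary 1.7]{longa}, with their equality cases. Those results assume that the connecting homomorphism
\[
\partial\colon H_2(M,\partial M;\mathbb{Z})\to H_1(\partial M;\mathbb{Z})
\]
is nonzero and injective, and we do not need the injectivity. The separate question of whether the systole is attained \cite[Theorem 1.4]{longa} is not considered here.

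Let us compare the proof with earlier ones. We stay within Stern's level set method. Longa quotes its main estimate from Bray and Stern \cite[Theorem 1.1]{bs}, who in turn build on \cite[Section 2]{stern}. We prove from scratch a weaker form of that estimate, Lemma \ref{key}, which suffices. The argument is simpler in three respects.
\begin{itemize}
\item We keep track only of the unit normal $N$ of the level sets. The identities expressing their second fundamental form $A$ and their mean curvature through the Hessian are replaced by the bound $|\det A|\leq\frac12|\nabla N|^2$.
\item We integrate Bochner's formula \textit{before} using the Gauss equation. The curvature of the level sets, which may blow up at critical points, then plays no part in the passage to the limit. This removes the splitting of the circle around the critical values, the resulting error term and the double limit of \cite{stern,bs}.
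\item One chain of inequalities yields all three of Longa's inequalities and their equality cases, with no further curvature computation for rigidity.
\end{itemize}

The new ingredient is the removal of the spherical components. Bray and Stern meet this obstacle in their estimate of the Thurston norm, and overcome it by cutting along minimal spheres provided by Meeks--Yau theory. We use linear algebra to choose a harmonic map for which such components do not occur. In particular, we need neither the area-minimising surfaces nor the constant mean curvature foliations behind Ambrozio's homotopical counterpart of Theorem \ref{general} \cite[Theorem 8]{ambrozio}.

The other devices are borrowed. The use of the Gauss equation is due to Schoen and Yau \cite{sy}, the flux argument for \eqref{area} to Stern, and the boundary computation to Bray and Stern. Splitting a field into length and direction is the usual proof of Kato's inequality, and cut-offs in the length of the gradient appear, for instance, in \cite{amo}. The field $Y$ in Step 2 below belongs to the boundary subspace of DeTurck and Gluck, described in \cite[Section 2.1]{shonkwiler}.

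\section{Proof of the Theorems}

We abbreviate
\[
s_2=\sys_2(M,\partial M),\quad s_1=\sys_1(\partial M),\quad R_0=\inf_MR_M,\quad H_0=\inf_{\partial M}H^{\partial M}.
\]
Let $\nu$ be the outward unit normal of $\partial M$, and let $\II(V,W)=\langle\nabla_V\nu,W\rangle$.

Let $\mathcal{H}$ be the space of smooth vector fields $X$ that are tangent to $\partial M$ and have $\nabla X$ symmetric and trace-free. The Hodge theorem for manifolds with boundary \cite[Chapter 2]{schwarz} says that $X\mapsto[X^\flat]$ is an isomorphism $\mathcal{H}\to H^1(M;\mathbb{R})$. By duality, $H_2(M,\partial M;\mathbb{Z})\cong H^1(M;\mathbb{Z})$ is thus free of rank $\dim\mathcal{H}$. We assume that this rank is positive.

Call a nonzero $X\in\mathcal{H}$ \textit{rational} if its periods are rational. Such fields are dense in $\mathcal{H}$, and each is the gradient of a map $u\colon M\to\mathbb{R}/\ell\mathbb{Z}$ for some $\ell>0$. By Sard's theorem, $X$ has no zero on $\Sigma_\theta=u^{-1}(\theta)$ for almost every $\theta$. The components of these regular level sets are the \textit{leaves} of $X$. They are compact oriented surfaces, possibly closed, and orthogonal to $\partial M$ wherever they meet it.

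A field in $\mathcal{H}$ is divergence-free and tangent to $\partial M$, so its flux defines a homomorphism $H_2(M,\partial M;\mathbb{Z})\to\mathbb{R}$. The flux of $X$ through one of its own leaves $S$ is $\int_S|X|>0$. Hence
\begin{equation}\label{area}
[S]\neq0\quad\text{and}\quad\Area(S)\geq s_2>0 .
\end{equation}
To see that $s_2>0$, fix closed relative $2$-forms dual to a basis of $H_2(M,\partial M;\mathbb{Z})$. They are bounded, and over any nontrivial surface one of them integrates to a nonzero integer.

For $X\in\mathcal{H}$ put $f=|X|$, and write $X=fN$ where $f>0$. Integrals involving $N$ are taken over this set. For a leaf or a regular level set $S$, we compare the quantities
\[
E(X)=\int_Mf\,|\nabla N|^2\qquad\text{and}\qquad
\delta(S)=2\pi\chi(S)-\frac12\int_SR_M-\int_{\partial S}H^{\partial M}.
\]

\begin{lem}\label{key}
Let $X\in\mathcal{H}$ be nonzero. If $E(X)=0$, then $X$ is parallel. If $X$ is rational, then
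\[
\frac12E(X)\leq\int\delta(\Sigma_\theta)\,\mathrm{d}\theta .
\]
\end{lem}

\begin{proof}
On $\{f>0\}$ we have the orthogonal decomposition $\nabla X=\mathrm{d}f\otimes N+f\,\nabla N$. If $E(X)=0$, then $\mathrm{d}f\otimes N$ is symmetric and trace-free, so it vanishes. Thus $f$ is a positive constant on the connected manifold $M$, and $\nabla X=0$.

In general, the decomposition turns Bochner's formula $\frac12\Delta f^2=|\nabla X|^2+\Ric(X,X)$ into
\[
\Delta f=f\,|\nabla N|^2+f\Ric(N,N).
\]
Along $\partial M$ we have $f\,\partial_\nu f=\langle\nabla_\nu X,X\rangle=\langle\nabla_XX,\nu\rangle=-f^2\,\II(N,N)$. Let $\eta$ be a smooth nondecreasing function that is $0$ near $0$ and $1$ on $[1,\infty)$. The field $\eta(jf)\nabla f$ is smooth on $M$, and its divergence is at least $\eta(jf)\Delta f$. Apply the divergence theorem to it and let $j\to\infty$. Monotone convergence on the left and bounded convergence on the right give
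\begin{equation}\label{stability}
E(X)\leq-\int_Mf\Ric(N,N)-\int_{\partial M}f\,\II(N,N)<\infty .
\end{equation}

Now let $X$ be rational, and let $S$ be a leaf, with shape operator $A=\nabla N|_{TS}$, Gauss curvature $K$ and boundary geodesic curvature $k$. The Gauss equation reads $K-\frac12R_M=\det A-\Ric(N,N)$. Since $S$ is orthogonal to $\partial M$, we also have $k-H^{\partial M}=-\II(N,N)$. By Gauss--Bonnet,
\[
\delta(S)=\int_S\big(\det A-\Ric(N,N)\big)-\int_{\partial S}\II(N,N).
\]
As $|\det A|\leq\frac12|\nabla N|^2$, the function $f\det A$ is integrable. The gradients of $u$ and of $u|_{\partial M}$ both have length $f$, so the coarea formula and \eqref{stability} give
\[
\int\delta(\Sigma_\theta)\,\mathrm{d}\theta\geq\int_Mf\det A+E(X)\geq\frac12E(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By duality, the image of the connecting homomorphism $\partial$ has half the rank of $H_1(\partial M;\mathbb{Z})$ \cite[Lemma 3.5]{hatcher}. Our hypothesis on $\partial M$ thus says that this image has positive rank. In particular, $\mathcal{H}\neq0$.

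Suppose that $\frac12s_2R_0+s_1H_0\geq2\pi$. We must show that equality holds and that $M$ is covered by $B\times\mathbb{R}$. Call a leaf $S$ \textit{good} if $[\partial S]\neq0$ in $H_1(\partial M;\mathbb{Z})$, and \textit{bad} otherwise. A good leaf has nonempty boundary, so by \eqref{area}
\begin{equation}\label{chain}
\begin{aligned}
2\pi\chi(S)\leq2\pi&\leq\tfrac12s_2R_0+s_1H_0\\
&\leq\tfrac12\Area(S)R_0+\Length(\partial S)H_0\leq\frac12\int_SR_M+\int_{\partial S}H^{\partial M}.
\end{aligned}
\end{equation}
That is, $\delta(S)\leq0$ for good leaves.

\medskip
\noindent\textit{Step 1. The theorem holds if some rational field $X$ has only good leaves.}

By Lemma \ref{key}, $X$ is parallel and $\delta(S)=0$ for the leaves of almost every level. Fix such a leaf $S\subset\Sigma_\theta$. Every inequality in \eqref{chain} is then an equality. Hence $\frac12s_2R_0+s_1H_0=2\pi$, the leaf $S$ is a disc, $R_M=R_0$ on $S$, and $H^{\partial M}=H_0$ on $\partial S$. If $R_0>0$, then also $\Area(S)=s_2$.

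The parallel field $N$ is tangent to $\partial M$. Its flow therefore exists for all time, acts by isometries and shifts $u$ at constant speed. It identifies the Riemannian product $\Sigma_\theta\times\mathbb{R}$ with the covering of $M$ obtained by pulling back $\mathbb{R}\to\mathbb{R}/\ell\mathbb{Z}$ under $u$. The component $S\times\mathbb{R}$ is thus the universal cover. In this product $K=\frac12R_0$ and $k=H_0$, so the disc $S$ is the ball $B$.\footnote{We recall why. The developing map of $S$ into the model surface can be chosen to wrap $\partial S$ around $\partial B$, say $m\geq1$ times. It covers the exterior of $B$ some number $n\geq0$ of times, with $n=0$ in the plane, and the interior $m+n$ times. Gauss--Bonnet gives $2\pi=2\pi m+4\pi n$, so $m=1$ and $n=0$.}

If $\partial$ is injective, all leaves are good by \eqref{area}. So \cite[Theorem 1.5 and Corollary 1.7]{longa} are already proved at this point.

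\medskip
\noindent\textit{Step 2. Some rational field has only good leaves.}

The rank of $\ker\partial$ is less than $\dim\mathcal{H}$. Hence there is a nonzero $Y\in\mathcal{H}$, not necessarily rational, whose flux vanishes on $\ker\partial$. It has zero flux through every bad leaf of every rational field.

Let $X$ be rational and let $U$ be the union of its bad leaves. This set is open, because regular values form an open set and nearby leaves are isotopic. By the coarea formula,
\[
\int_U\langle X,Y\rangle=\int\Big(\int_{U\cap\Sigma_\theta}\langle N,Y\rangle\Big)\mathrm{d}\theta=0,
\qquad\text{so}\qquad\int_U|X|^2\leq\int_U|X-Y|^2 .
\]
Good leaves have $\delta(S)\leq0$, and bad leaves have $\delta(S)\leq4\pi\leq4\pi\Area(S)/s_2$. Lemma \ref{key}, the coarea formula and the Cauchy--Schwarz inequality now give
\[
E(X)\leq\frac{8\pi}{s_2}\int_U|X|\leq\frac{8\pi}{s_2}\Vol(M)^{1/2}\,\|X-Y\|_{L^2(M)} .
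\]
Let $X\to Y$ through rational fields. The convergence is smooth, since $\dim\mathcal{H}<\infty$, and Fatou's lemma on $\{Y\neq0\}$ gives $E(Y)=0$. So $Y$ is parallel and has no zeros. A rational $X$ close to $Y$ then satisfies $\langle X,Y\rangle>0$ everywhere. The flux of $Y$ through each of its leaves is positive, so none of them is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), Theorem \ref{general} gives $s_2R_0\leq4\pi-2s_1H_0\leq4\pi$. If $s_2R_0=4\pi$, then equality holds in Theorem \ref{general}, and $H_0=0$ because $s_1>0$. Hence $B$ is a hemisphere.

In case (b), suppose that $s_2R_0\geq8\pi$, and take any rational field $X$. By \eqref{area}, its leaves satisfy $\delta(S)\leq4\pi-\frac12s_2R_0\leq0$, so $X$ is parallel by Lemma \ref{key}. It restricts to a nowhere vanishing tangent field on a boundary sphere, which is impossible.
\end{proof}

It remains to construct the counterexample, which is not used in the proofs above.

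\begin{proof}[Proof of Proposition \ref{example}]
Let $g_0$ be the product of the unit sphere and the unit circle, which has scalar curvature $2$. Let $d$ be the distance from a point $p=(x_0,t_0)$, and fix a smooth positive function $v$ on the complement of $p$ with $v=d^{-3/4}$ near $p$. Since $\Delta d=2/d+O(d)$,
\[
\Delta v=\Big(-\frac{3}{16\,d^{2}}+O(1)\Big)v\quad\text{as }d\to0 .
\]
Choose a small $\rho>0$ such that $v=d^{-3/4}$ and $-\Delta v\geq85v$ for $0<d\leq\rho$. For $0<r<\rho$, set
\[
M=\{d\geq r\},\qquad z=3r^{3/4}v,\qquad g=(1+z)^4g_0 .
\]
The operators $\Delta$ and $\partial_\nu$ below refer to $g_0$.

The scalar curvature of $g$ is $R_M=(1+z)^{-5}(2+2z-8\Delta z)$. Where $r\leq d\leq\rho$ we have $0<z\leq3$, so $(1+z)^5\leq1+341z$ by convexity, while $2+2z-8\Delta z\geq2(1+341z)$. Thus $R_M\geq2$ there. Where $d\geq\rho$, the function $z$ tends to $0$ in $C^2$ as $r\to0$. Hence $\inf_MR_M\to2$.

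On $\partial M$ we have $z=3$ and $\partial_\nu z=9/(4r)$, and the mean curvature for $g_0$ is $H_{g_0}=-2/r+O(r)$. For small $r$, therefore,
\[
H^{\partial M}=(1+z)^{-3}\big((1+z)H_{g_0}+4\,\partial_\nu z\big)=\frac1{64}\Big(\frac1r+O(r)\Big)>0 .
\]

Finally, if $x\in\mathbb{S}^2$ is at distance greater than $r$ from $x_0$, the circle $\{x\}\times\mathbb{S}^1$ lies in the interior of $M$ and generates $H_1(M;\mathbb{Z})\cong\mathbb{Z}$. By duality, a surface $\Sigma$ that is nonzero in $H_2(M,\partial M;\mathbb{Z})\cong\mathbb{Z}$ has nonzero intersection number with each of these circles, and so meets them all. The projection to $\mathbb{S}^2$ does not increase area, because $g\geq g_0$. It follows that $\Area(\Sigma)\geq2\pi(1+\cos r)$. Together with Theorem \ref{main}(b), this shows that $\sys_2(M,\partial M)\inf_MR_M\to8\pi$ as $r\to0$.
\end{proof}

\begin{remark}\label{all}
The constant $8\pi$ is sharp on every manifold $M$ in Theorem \ref{main}(b). Indeed, a small conformal change makes $H^{\partial M}>0$ and keeps $R_M>0$. By Carlotto and Li \cite[Theorem 1.1 and Corollary 2.6]{cl}, $M$ is then a connected sum of handlebodies, spherical space forms and copies of $\mathbb{S}^2\times\mathbb{S}^1$, with some balls removed. Since $\partial M$ consists of spheres, $M$ is a connected sum of hemispheres of $\mathbb{S}^3$, spherical space forms and copies of $\mathbb{S}^2\times\mathbb{S}^1$. There is at least one such copy, because $H_2(M,\partial M;\mathbb{Z})\neq0$.

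Give each summand a standard metric of scalar curvature $2$, and fix a disc $D\subset\mathbb{S}^2$ of small area $\varepsilon$. The Gromov--Lawson connected sum \cite{gl} can be performed inside arbitrarily small balls while keeping the scalar curvature above $2-\varepsilon$ \cite[Section 4]{sweeney}. Choose these balls away from the boundary and, in each copy of $\mathbb{S}^2\times\mathbb{S}^1$, inside $D\times\mathbb{S}^1$. The boundary stays totally geodesic. A nontrivial surface has nonzero intersection number with the circle factor of some copy, so its area is at least $4\pi-\varepsilon$, as above. Thus $\sys_2(M,\partial M)\inf_MR_M\geq(4\pi-\varepsilon)(2-\varepsilon)$.
\end{remark}

\end{document}
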